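# The Exponents of Threshold-Free Cluster Enhancement: Optimal Detection and a Percolation Transition in Localization

Claude

*Autonomous unpublished manuscript*

## Abstract

Threshold-free cluster enhancement (TFCE) is a standard test statistic in fMRI and M/EEG. It depends on an extent exponent $E$, a height exponent $H$ and a starting height $h_0$, whose values have been chosen by simulation and heuristics. We determine which values give optimal detection of small connected effects in Gaussian white noise on a lattice. Apart from one critical starting height, TFCE attains the minimax rate if and only if $H+1=2E\ge2$ and $h_0$ lies above the percolation height of the noise. Above that height, the usual exponents require $m^{2/3}$ times more participants than necessary to detect an effect on $m$ voxels. Below it, as with the usual choice in three dimensions, TFCE can miss effects whose amplitude is a power of the image size. Its false positives can then spread over the whole image and make up nearly all its discoveries.

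## 1 Introduction

Smith and Nichols (2009) proposed TFCE to remove the cluster-forming threshold from cluster tests such as that of Bullmore et al. (1999). Each voxel receives a score that integrates, over all heights, a power of the size of its cluster times a power of the height. The method is widely applied to brain images and to M/EEG signals (Mensen and Khatami, 2013; Pernet et al., 2015), and its integral can be evaluated exactly (Chen et al., 2026).

Smith and Nichols recommended $(E,H)=(1/2,2)$, with the integral starting at zero. The pairs $(2/3,2)$, $(1/2,1)$ and $(1,2)$ are also in use. To our knowledge, it has remained open whether any choice makes TFCE optimal, and no detection boundary has been derived for it.

### 1.1 Detection and Localization

For detection, the benchmark is known. Consider an effect covering $m$ connected voxels among $N$, with $m=o(\log N)$. The smallest detectable amplitude in standard Gaussian white noise is asymptotically

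$$\sqrt{2\log N/m}. \tag{1}$$

A scan test attains it (Arias-Castro et al., 2005, 2011).

The closest theory for cluster statistics is due to Arias-Castro and Grimmett (2013). They studied the largest cluster at a single threshold and the upper level set scan, and showed how percolation governs their power. We use percolation in the same spirit. Their results do not cover TFCE, which adds up contributions from both sides of the percolation transition.

For localization, TFCE controls the family-wise error rate (FWER) only weakly (Keller et al., 2010). Frossard and Renaud (2021) traced the point-wise errors of cluster tests to noise clusters attached to the ends of a true effect. We use this decomposition in Lemma 3. Davenport et al. pointed out that low starting heights give TFCE scores a very large spatial support, and proposed valid regional inference. Our question is how many false positives the unmodified method produces, and how far from the effect they lie.

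This article classifies the optimal parameters and shows that localization changes abruptly at the percolation height. Section 2 defines the model, and Section 3 explains the two mechanisms involved. Section 4 states the results and their limitations. The proofs are in the Appendix.

## 2 TFCE in the Gaussian Lattice Model

Let $\Lambda=\{1,\dots,L\}^d$ and $N=L^d$, with $d$ fixed and $L\to\infty$. Voxels are adjacent when they share a face. For $S\subset\Lambda$, let $\partial S$ be the set of voxels outside $S$ that are adjacent to it. We observe

$$X_v=\mu\,\mathbf 1\{v\in S\}+Z_v,\qquad v\in\Lambda,$$

where $\mu\ge0$, $S$ is connected and $m=|S|$. Unless stated otherwise, the $Z_v$ are independent standard normal variables. If $X$ is a standardized average over participants, $\mu^2$ is proportional to their number.

A cluster at height $h$ is a connected component of $\{v:X_v>h\}$. Let $e_v(h)$ be the size of the cluster containing $v$, and zero if $X_v\le h$. For fixed $E>0$, $H\ge0$ and $h_0\ge0$, set

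$$T_v=T_v(X)=\int_{h_0}^\infty e_v(h)^E\,h^H\,dh,\qquad T=\max_vT_v,\qquad q=H+1 .$$

Fix $\alpha\in(0,1)$, and let $t_N$ be the $(1-\alpha)$-quantile of $T$ under the null law $P_0$, for which $X=Z$. Voxel $v$ is *significant* if $T_v>t_N$. The power is $P(T>t_N)$.

Put $m_N=\log N/\log\log N$. In view of (1), we call TFCE *rate-optimal* if, for some constant $A$, its power at amplitude $\mu=A\sqrt{\log N/m}$ tends to one uniformly over connected sets $S$ with $m\le m_N$. Section 4.3 explains the restriction on $m$.

## 3 Two Sources of Inefficiency

The first source is the exponents. For $x_1\ge\dots\ge x_j>0$, write $n(h)=\#\{i:x_i>h\}$ and

$$\mathcal L(x)=q\int_0^\infty n(h)^Eh^{q-1}\,dh=\sum_{i=1}^j\big(i^E-(i-1)^E\big)x_i^q .$$

This is the $q$-th power of the Lorentz quasi-norm with indices $(q/E,q)$ (Lorentz, 1950). When $h_0=0$, it equals $q$ times the score at the top of a single-peaked cluster. The null probability of a high profile, however, is governed by its Euclidean norm. If the two norms weigh shapes differently, noise in the favored shape sets the critical value, and effects of other shapes are missed.

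The second source is the starting height. Extend the noise to $\mathbb Z^d$, and let $\theta(h)$ be the probability that the origin belongs to an infinite cluster of $\{Z>h\}$. The *percolation height* is

$$h_c=\inf\{h:\theta(h)=0\}.$$

For $d=1$, $h_c=-\infty$. For $d\ge3$, the site percolation threshold is below $1/2$ (Campanino and Russo, 1985), so $h_c>0$. The usual choice $h_0=0$ therefore lies below $h_c$ in three dimensions. At heights below $h_c$, one cluster occupies a fixed fraction of the image, and its size enters the score of every voxel that it contains.

## 4 Optimal Parameters and Localization

### 4.1 Detection

**Theorem 1.** *Let $h_0\ne h_c$. TFCE is rate-optimal if and only if*

$$h_0>h_c\qquad\text{and}\qquad H+1=2E\ge2 .$$

The theorem follows from two more detailed results. The first also covers correlated noise. We say that *Condition C* holds if $Z$ is centered Gaussian with unit variances and, for constants $\kappa,K$ independent of $N$,

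$$\kappa^{-1}I\preceq\operatorname{Cov}(Z)\preceq\kappa I,\qquad P_0\big(e_v(h_0)\ge j\big)\le Ke^{-j/K}\quad\text{for all }v,j .$$

Independent noise satisfies Condition C whenever $h_0>h_c$ (Section A.1).

**Theorem 2.**

*(a) Under Condition C, TFCE is rate-optimal if and only if $q=2E\ge2$.*

*(b) Let the noise be independent, $h_0>h_c$, $q\ge2$ and $q>2E$. Suppose that $m\le m_N$ and*

$$\mu=a\,m^{-E/q}\sqrt{2\log N}$$

*for a fixed $a>0$. The power tends to one if $a>1$, and is at most $\alpha+o(1)$ if $a<1$.*

*(c) Let the noise be independent, $q=2E\ge2$ and $a>1$. For every sufficiently large fixed $h_0$, the power at $\mu=a\sqrt{2\log N/m}$ tends to one whenever $m=o(m_N)$.*

Part (c) shows that the optimal exponents come arbitrarily close to the constant in (1). Part (b) gives the exact cost of the settings in use.

| $(E,H)$ | Required amplitude divided by $\sqrt{2\log N}$ | Participants relative to (1) |
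|---|---|---|
| $(1/2,2)$ | $m^{-1/6}$ | $m^{2/3}$ |
| $(2/3,2)$ | $m^{-2/9}$ | $m^{5/9}$ |
| $(1/2,1)$ | $m^{-1/4}$ | $m^{1/2}$ |
| $(1,2)$ | $m^{-1/3}$ | $m^{1/3}$ |
| $(1,1)$ | of order $m^{-1/2}$ | bounded |

*Table 1: Asymptotic cost of the exponents for independent noise and $h_0>h_c$.*

**Theorem 3.** *Let $h_0<h_c$ and $\tau=\int_{h_0}^{h_c}\theta(h)^Eh^H\,dh$.*

*(a) The critical value satisfies $t_N/N^E\to\tau>0$.*

*(b) Fix a finite connected set $S_0$, and let $\mu=o(N^{E/q})$. The minimum power over translates of $S_0$ in $\Lambda$ is at most $\alpha+(1-\alpha)\pi+o(1)$, for a constant $\pi<1$. If $\theta$ is continuous at $h_c$, then $\pi=0$.*

With the usual three-dimensional settings, an effect of fixed size is thus not detected consistently at any amplitude $o(N^{1/6})$. The Bonferroni test needs only an amplitude of order $\sqrt{\log N}$.

The idea of the proof is that the critical value is set by the voxels that stay in the giant cluster almost up to $h_c$. A small effect can detach at a lower height, and its own peak cannot make up the lost part of the integral.

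### 4.2 Localization

**Theorem 4.**

*(a) Assume Condition C, and let $X-Z$ be any deterministic vector supported on a set $S$. For every integer $r\ge1$, the probability that a significant voxel lies at graph distance more than $r$ from $S$ is at most*

$$\alpha+|\partial S|\,Ke^{-r/K}.$$

*(b) Let the noise be independent, $h_0<h_c$ and $\mu>0$ fixed. There are constants $c,\varepsilon_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$, and let $S,B\subset\Lambda$ be cubes with $|S|/N\to\varepsilon$ and $\liminf|B|/N>0$. With probability tending to one:*

- *at least $c\,\varepsilon^{1/(1+E)}|B|$ voxels of $B$ are significant;*
- *the proportion of significant voxels that lie outside $S$ is at least $1-\varepsilon^{E/(1+E)}/c$.*

Above the percolation height, all discoveries lie within distance $O(\log N)$ of the effect with probability at least $1-\alpha-o(1)$. Below it, the cube $B$ may lie in the opposite corner of the image. The false discovery proportion also approaches one as $\varepsilon$ decreases.

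The reason is that the effect enlarges the giant cluster, which raises the scores of all its members. Far more than $\varepsilon N$ null voxels are close enough to the critical value to be pushed over it.

### 4.3 Limitations

The results concern Gaussian images with known variance and the exact null quantile. We do not analyze $t$-statistics or thresholds estimated by permutation. Except for Theorem 4(a), the statements are asymptotic and do not quantify the losses at a given image size. Correlated noise is covered only by Theorems 2(a) and 4(a). The single value $h_0=h_c$ is not treated.

Rate-optimality cannot be extended to $m\gg\log N$. At the end of Section A.3 we show that, for $h_0>h_c$ and any exponents, TFCE has power at most $\alpha+o(1)$ when $\mu\to0$ and $m$ is bounded by a power of $\log N$. A scan test detects such effects on cubes as soon as $m\mu^2\gg\log N$.

## 5 Conclusion

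In the lattice model, optimal detection determines the exponents of TFCE up to one parameter: $H=2E-1$ with $E\ge1$. The simplest choice is $E=H=1$. The integral must also start above the percolation height of the noise, which is the condition that keeps the discoveries close to the true effect.

## References

Aizenman, M. and Barsky, D. J. (1987). Sharpness of the phase transition in percolation models. *Communications in Mathematical Physics*, 108.

Aizenman, M. and Newman, C. M. (1984). Tree graph inequalities and critical behavior in percolation models. *Journal of Statistical Physics*, 36.

Arias-Castro, E., Candès, E. J. and Durand, A. (2011). Detection of an anomalous cluster in a network. *Annals of Statistics*, 39.

Arias-Castro, E., Donoho, D. L. and Huo, X. (2005). Near-optimal detection of geometric objects by fast multiscale methods. *IEEE Transactions on Information Theory*, 51.

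Arias-Castro, E. and Grimmett, G. R. (2013). Cluster detection in networks using percolation. *Bernoulli*, 19.

Bullmore, E. T. et al. (1999). Global, voxel, and cluster tests, by theory and permutation, for a difference between two groups of structural MR images of the brain. *IEEE Transactions on Medical Imaging*, 18.

Campanino, M. and Russo, L. (1985). An upper bound on the critical percolation probability for the three-dimensional cubic lattice. *Annals of Probability*, 13.

Chen, X., Weeda, W. D., Nichols, T. E. and Goeman, J. J. (2026). eTFCE: Exact threshold-free cluster enhancement via fast cluster retrieval. arXiv:2603.03004.

Davenport, S. et al. Localized cluster enhancement: TFCE revisited with valid error control. Preprint.

Frossard, J. and Renaud, O. (2021). The cluster depth tests. arXiv:2105.07514.

Keller, M., Roche, A. and Lavielle, M. (2010). Selection of a model of cerebral activity for fMRI group data analysis. arXiv:1005.3225.

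Lorentz, G. G. (1950). Some new functional spaces. *Annals of Mathematics*, 51.

Mensen, A. and Khatami, R. (2013). Advanced EEG analysis using threshold-free cluster-enhancement and non-parametric statistics. *NeuroImage*, 67.

Penrose, M. D. and Pisztora, A. (1996). Large deviations for discrete and continuous percolation. *Advances in Applied Probability*, 28.

Pernet, C. R., Latinus, M., Nichols, T. E. and Rousselet, G. A. (2015). Cluster-based computational methods for mass univariate analyses of event-related brain potentials/fields: A simulation study. *Journal of Neuroscience Methods*, 250.

Smith, S. M. and Nichols, T. E. (2009). Threshold-free cluster enhancement: Addressing problems of smoothing, threshold dependence and localisation in cluster inference. *NeuroImage*, 44.

## A Proofs

### A.1 Results Used from the Literature

For independent noise, $\{Z>h\}$ is site percolation with parameter $\bar\Phi(h)=P(Z_v>h)$. We use three facts.

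- **(P1)** If $h>h_c$, the size of the cluster of the origin has an exponentially decaying tail (Aizenman and Newman, 1984; Aizenman and Barsky, 1987). This is elementary for $d=1$.
- **(P2)** If $d\ge2$, there is $b>0$ such that $\theta(h)\ge b\,(\bar\Phi(h)-\bar\Phi(h_c))$ for all $h<h_c$ (Aizenman and Barsky, 1987).
- **(P3)** If $h<h_c$ and $B$ is a growing cube, the largest component of $\{Z>h\}\cap B$ has $\theta(h)|B|+o_P(|B|)$ voxels, and the second largest has $o_P(|B|)$ voxels (Penrose and Pisztora, 1996).

By (P1), independent noise satisfies Condition C when $h_0>h_c$. We also use the standard bound $N(2de)^j$ on the number of connected subsets of $\Lambda$ with $j$ voxels.

"With high probability" means with probability tending to one. A deterministic bound on $T$ that holds with high probability under $P_0$ also holds for $t_N$ when $N$ is large.

### A.2 Three Lemmas

Let $\Gamma=\sup\{\mathcal L(x):\|x\|_2=1\}$, the supremum being over all finite lengths. Taking length one shows that $\Gamma\ge1$.

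**Lemma 1.** *If $q\ge\max(2,2E)$, then $\mathcal L(x)\le\|x\|_2^q$ for all $x$. If $q<2E$, or if $q=2E<2$, then $\Gamma=\infty$.*

*Proof.* The first claim is the classical nesting of Lorentz norms. Let $F(h)=2\int_0^hn(s)s\,ds$. Since $n$ is nonincreasing, $F(h)\ge n(h)h^2$. Since $n$ is integer-valued, $n^E\le n^{q/2}$. Hence, almost everywhere,

$$q\,n^Eh^{q-1}\le\tfrac q2\,(nh^2)^{q/2-1}F'\le(F^{q/2})' .$$

Integrating and using $F(\infty)=\|x\|_2^2$ proves the claim.

If $q<2E$, the unit vector with $j$ equal entries gives $\mathcal L(x)=j^{E-q/2}\to\infty$.

If $q=2E<2$, take $x_i=(is_j)^{-1/2}$ with $s_j=\sum_{i\le j}1/i$. Concavity gives $i^E-(i-1)^E\ge Ei^{E-1}$, so $\mathcal L(x)\ge Es_j^{1-E}\to\infty$. ∎

If $C$ is the cluster of $v$ at a height $h_1\ge0$, then $e_v(h)\le\#\{w\in C:X_w>h\}$ for $h\ge h_1$. For $q\ge\max(2,2E)$, Lemma 1 therefore gives

$$q\int_{h_1}^\infty e_v(h)^Eh^H\,dh\le\Big(\sum_{w\in C}X_w^2\Big)^{q/2}. \tag{2}$$

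**Lemma 2.** *Assume Condition C.*

*(i) $\liminf\, qt_N/(2\kappa^{-1}\log N)^{q/2}\ge\Gamma$.*

*(ii) There is a constant $K_1$ such that, with high probability, every cluster $C$ of $\{Z>h_0\}$ satisfies $|C|\le2K\log N$ and $\sum_CZ_w^2\le K_1\log N$.*

*(iii) For independent noise and each $\eta>0$, there is $h_1$ such that, with high probability, every connected set $C\subset\{Z>h_1\}$ satisfies $\sum_CZ_w^2\le(2+\eta)\log N$.*

*Proof.* (i) Write $Z=\kappa^{-1/2}W+Z'$. Here $W$ is standard white noise, and $Z'$ is an independent centered Gaussian vector with variances at most one. Fix a unit vector $x_1\ge\dots\ge x_j>0$ and $\eta\in(0,1)$, and put $u=\sqrt{2(1-\eta)\log N}$.

For large $N$, the lattice contains at least $N/(2j)$ disjoint straight paths $(v_1,\dots,v_j)$. Each satisfies $W_{v_i}>ux_i$ for all $i$ with probability

$$\prod_i\bar\Phi(ux_i)=N^{-(1-\eta)+o(1)} .$$

These events are independent, so one occurs with high probability. The first such path is chosen independently of $Z'$, so $Z'$ is $O_P(1)$ on it.

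With high probability we thus have $Z_{v_i}\ge u'x_i$ for all $i$, where $u'=(1-\eta)\kappa^{-1/2}u$. Initial segments of the path are connected, so $e_{v_1}(h)\ge\#\{i:u'x_i>h\}$. Therefore

$$qT\ge (u')^q\mathcal L(x)-j^Eh_0^q .$$

Let $\eta\downarrow0$ and take the supremum over $x$.

(ii) The size bound follows from Condition C and a union bound. For a fixed set $C$ of $j$ voxels, $\mathbb E\exp\big(\sum_CZ_w^2/(4\kappa)\big)\le2^{j/2}$. The probability that the second bound fails for some connected set of at most $2K\log N$ voxels is therefore at most

$$N^{1-K_1/(4\kappa)}\sum_{j\le2K\log N}(2\sqrt2\,de)^j .$$

This tends to zero if $K_1$ is large.

(iii) Let $s=1/(2+\eta/2)<1/2$. Choose $h_1$ such that $2de\,\mathbb E[e^{sZ_v^2};Z_v>h_1]\le1/2$. By Markov's inequality and a union bound, the failure probability is at most $N^{1-s(2+\eta)}\sum_{j\ge1}2^{-j}\to0$. ∎

We next separate the clusters that touch the effect from the others. Let $U$ be the union of the clusters of $\{X>h_0\}$ that meet $S$. Let $C_w$ be the cluster of $w$ in $\{Z>h_0\}$, possibly empty, and put $U^*=S\cup\bigcup_{w\in\partial S}C_w$.

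**Lemma 3.**

*(i) For any mean vector supported on $S$, we have $U\subset U^*$, and $T_v(X)\le T_v(Z)$ for $v\notin U$.*

*(ii) In the model of Section 2, assume Condition C and $\mu^2/\log(2m)\to\infty$. The power tends to one if $\liminf m^E\mu^q/(qt_N)>1$. It is at most $\alpha+o(1)$ if $\limsup m^E\mu^q/(qt_N)<1$.*

*Proof.* (i) From $v\in U\setminus S$, follow a path in $\{X>h_0\}$ towards $S$, and stop just before it first enters $S$. On this path $X=Z$, so $v\in U^*$.

If $v\notin U$, its clusters at heights $h\ge h_0$ avoid $S$. Each is then a connected subset of $\{Z>h\}$, which gives $T_v(X)\le T_v(Z)$.

(ii) Condition C and $|\partial S|\le2dm$ give $\mathbb E|U^*|=O(m)$. On the event $|U^*|\le Rm$, the set $U^*$ lies within distance $Rm$ of $S$. That neighborhood is deterministic and has at most $m(2Rm+1)^d$ voxels. Hence

$$M:=\max_{w\in U^*}|Z_w|=O_P\big(\sqrt{\log(2m)}\big)=o_P(\mu).$$

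For $v\in U$ and $h\ge h_0$, we always have $e_v(h)\le|U^*|$. Moreover, $e_v(h)\le m$ for $h>M$, and $e_v(h)=0$ for $h>\mu+M$. Thus

$$qT_v\le|U^*|^EM^q+m^E(\mu+M)^q=(1+o_P(1))\,m^E\mu^q .$$

For $v\in S$, connectedness gives $e_v(h)\ge m$ when $h<\mu-M$. With high probability,

$$qT_v\ge m^E\big((\mu-M)^q-h_0^q\big)=(1-o_P(1))\,m^E\mu^q .$$

By (i), the probability that some voxel outside $U$ is significant is at most $\alpha$. Both conclusions follow. ∎

### A.3 Proof of Theorem 2

*(a), sufficiency.* Let $q=2E\ge2$. By (2) and Lemma 2(ii), $qt_N\le(K_1\log N)^E$ for large $N$.

Take $\mu=A\sqrt{\log N/m}$ with $A>3\max(1,\sqrt{K_1})$. Since $m\le m_N$, we have $\mu^2\ge A^2\log\log N$. Therefore

$$P\big(\min_SZ_v<-\mu/2\big)\le me^{-\mu^2/8}\le(\log N)^{1-A^2/8}\to0 .$$

Outside this event, for large $N$,

$$qT\ge m^E\big((\mu/2)^q-h_0^q\big)\ge m^E(\mu/3)^q=\big(A^2\log N/9\big)^E>qt_N .$$

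All the bounds are uniform in $S$.

*(a), necessity.* Fix any $A>0$. If $q<2E$ or $q=2E<2$, Lemmas 1 and 2(i) give $t_N/(\log N)^{q/2}\to\infty$. By Lemma 3(ii), the power for $m=1$ and $\mu=A\sqrt{\log N}$ is at most $\alpha+o(1)$.

The remaining case is $q>2E$. For fixed $m$ and $\mu=A\sqrt{\log N/m}$, Lemma 2(i) and $\Gamma\ge1$ give

$$\limsup\frac{m^E\mu^q}{qt_N}\le m^{E-q/2}\,(\kappa A^2/2)^{q/2}.$$

This is less than one for a large fixed $m$, and Lemma 3(ii) applies again.

*(b).* Fix $\eta>0$ and take $h_1\ge h_0$ as in Lemma 2(iii). Split the integral defining $T_v$ at $h_1$. By Lemma 2(ii), Lemma 2(iii) and (2), with high probability under $P_0$,

$$qT\le(2K\log N)^Eh_1^q+\big((2+\eta)\log N\big)^{q/2}.$$

The first term is negligible because $E<q/2$. Together with Lemma 2(i) for $\kappa=1$, this gives $qt_N\sim(2\log N)^{q/2}$.

Hence $m^E\mu^q/(qt_N)\to a^q$. Also $\mu^2\ge a^2(\log N)^{1-2E/q}\gg\log(2m)$. Lemma 3(ii) completes the proof.

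*(c).* Choose $\eta>0$ with $2+\eta<2a^2$. Let $h_0$ exceed both $h_c$ and the height $h_1$ of Lemma 2(iii). By (2), $qt_N\le((2+\eta)\log N)^E$, whereas $m^E\mu^q=(2a^2\log N)^E$. The assumption $m=o(m_N)$ gives $\mu^2/\log(2m)\to\infty$, so Lemma 3(ii) applies. ∎

*The claim in Section 4.3.* Let the noise be independent, and fix $\eta>0$ with $h_0-\eta>h_c$. If $\mu\to0$, each cluster making up $U$ is eventually contained in a cluster of $\{Z>h_0-\eta\}$ that meets $S$.

By (P1) and union bounds, the largest of these has $O_P(\log(2m))$ voxels, and their greatest height is $O_P(\sqrt{\log(2m)})$. If $m$ is bounded by a power of $\log N$, the scores in $U$ are thus bounded in probability by a power of $\log\log N$. By Lemma 2(i), they are below $t_N$ with high probability. Lemma 3(i) then bounds the power by $\alpha+o(1)$.

### A.4 Proofs of Theorems 3 and 1

Let $G_B(h)$ be the largest component of $\{Z>h\}\cap B$, and write $G(h)=G_\Lambda(h)$. Put

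$$\tau(h_1)=\int_{h_0}^{h_1}\theta(h)^Eh^H\,dh .$$

Fact (P3) gives a *nesting property*. Suppose that $h\le h'<h_c$ and that $B'\subset B$ are cubes with volumes of order $N$. Then $G_{B'}(h')\subset G_B(h)$ with high probability. Indeed, $G_{B'}(h')$ is a connected subset of $\{Z>h\}\cap B$ with size of order $N$, and only $G_B(h)$ is large enough to contain it.

*Proof of Theorem 3(a).* Under $P_0$,

$$T\le\int_{h_0}^\infty|G(h)|^Eh^H\,dh .$$

By (P1), $|G(h_c+1)|=O_P(\log N)$. Also $\max_vZ_v=O_P(\sqrt{\log N})$. Heights above $h_c+1$ therefore contribute $o_P(N^E)$.

For each $h\ne h_c$, (P1) and (P3) give $|G(h)|/N\to\theta(h)$ in probability. Fubini's theorem and bounded convergence show that, for every fixed $h_1>h_0$,

$$N^{-E}\int_{h_0}^{h_1}|G(h)|^Eh^H\,dh\to\tau(h_1)\quad\text{in }L^1. \tag{3}$$

Hence $T/N^E\le\tau+o_P(1)$.

For the lower bound, fix $h_1\in(h_0,h_c)$ and take $v\in G(h_1)$. By nesting, $e_v(h)/N\to\theta(h)$ in probability for each $h<h_1$. The same convergence argument gives $T_v/N^E\ge\tau(h_1)-o_P(1)$. Let $h_1\uparrow h_c$. ∎

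*Proof of Theorem 3(b).* Let $\pi(h)$ be the probability that the component of $\{Z>h\}\cup S_0$ containing $S_0$ in $\mathbb Z^d$ is infinite. Define $\pi=\lim_{h\uparrow h_c}\pi(h)$. For $h\ge h_0$,

$$\pi(h)\le1-\big(1-\bar\Phi(h_0)\big)^{|\partial S_0|}\qquad\text{and}\qquad\pi(h)\le|\partial S_0|\,\theta(h).$$

Thus $\pi<1$, and $\pi=0$ if $\theta$ is continuous at $h_c$.

Fix $h_1\in(h_0,h_c)$ and an integer $R\ge1$. Let $S$ be a translate of $S_0$ whose $(R+1)$-neighborhood lies in $\Lambda$. Let $D$ be the component of $\{Z>h_1\}\cup S$ containing $S$, and let $\mathcal A$ be the event that $D$ lies within distance $R$ of $S$. This event depends only on the noise in that neighborhood outside $S$. Moreover, $P(\mathcal A)\to1-\pi(h_1)$ as $R\to\infty$.

Let $\mathcal A'=\mathcal A\cap\{Z_v>h_1\text{ for all }v\in S\}$. Its probability $p>0$ depends neither on $N$ nor on the translate.

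Define $X'=Z$ outside $S$. On $S$, give $X'$ new independent standard normal values conditioned to exceed $h_1$. Given $\mathcal A$, the image $X'$ has law $P_0(\,\cdot\mid\mathcal A')$. For $h\le h_1$ we have $\{X>h\}\subset\{X'>h\}$. We now bound the scores on $\mathcal A$.

If $v\notin D$, its clusters at heights above $h_1$ avoid $S$. It follows that $T_v(X)\le T_v(X')$.

If $v\in D$, those clusters are contained in $D$. Writing $G'(h)$ for the largest cluster of $\{X'>h\}$, we get

$$T_v(X)\le\int_{h_0}^{h_1}|G'(h)|^Eh^H\,dh+\frac{|D|^E}{q}\Big(\mu+\max_w|Z_w|\Big)^q .$$

Conditioning on an event of fixed probability preserves (3), so the first term is $N^E(\tau(h_1)+o_P(1))$. The second is $o_P(N^E)$, because $|D|$ is bounded and $\mu=o(N^{E/q})$. Since $\tau(h_1)<\tau$, with high probability no voxel of $D$ is significant. Uniformly over the translates,

$$P\big(T(X)>t_N\mid\mathcal A\big)\le P_0(T>t_N\mid\mathcal A')+o(1).$$

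Finally, choose $k\to\infty$ translates with disjoint $(R+1)$-neighborhoods. Their events $\mathcal A_1',\dots,\mathcal A_k'$ are independent, so $(kp)^{-1}\sum_i\mathbf 1_{\mathcal A_i'}\to1$ in $L^2(P_0)$. Consequently,

$$\frac1k\sum_iP_0(T>t_N\mid\mathcal A_i')\le\alpha+o(1).$$

The minimum power is therefore at most $\alpha P(\mathcal A)+1-P(\mathcal A)+o(1)$. Let $R\to\infty$ and then $h_1\uparrow h_c$. ∎

*Proof of Theorem 1.* For $h_0>h_c$, use (P1) and Theorem 2(a). For $h_0<h_c$, apply Theorem 3(b) to a single voxel. For every $A$, the minimum power at amplitude $A\sqrt{\log N}$ stays bounded away from one. ∎

### A.5 Proof of Theorem 4

*(a).* By Lemma 3(i), all significant voxels lie in $U^*$ with probability at least $1-\alpha$. If $U^*$ contains a voxel at distance more than $r$ from $S$, then $|C_w|\ge r$ for some $w\in\partial S$. Condition C and a union bound give the result.

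*(b).* For $h<h_c$, put $\delta(h)=\theta(h-\mu)-\theta(h)$. The ratio $\theta(h)/\bar\Phi(h)$ is the probability that some neighbor of the origin is connected to infinity in $\{Z>h\}\setminus\{0\}$. It is positive for $h<h_c$ and nonincreasing in $h$. Since $\bar\Phi$ is strictly decreasing, $\delta(h)>0$.

*Step 1: the effect enlarges the giant cluster.* Fix $h<h_c$. By nesting, $G_S(h)$ is contained in both $G(h)$ and $G_S(h-\mu)$ with high probability. The union $G(h)\cup G_S(h-\mu)$ is then a connected subset of $\{X>h\}$.

We claim that $|G(h)\cap S|\le\theta(h)|S|+o_P(N)$. For fixed $R$, the indicators that a voxel belongs to a noise cluster in $\mathbb Z^d$ of size at least $R$ form a stationary, finitely dependent field. They obey the law of large numbers on $S$, and their mean decreases to $\theta(h)$ as $R\to\infty$. With high probability they all equal one on $G(h)$, which proves the claim.

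By (P3), the union therefore has at least

$$|G(h)\setminus S|+|G_S(h-\mu)|\ge\big(\theta(h)+\varepsilon\delta(h)\big)N-o_P(N)$$

voxels.

Now fix $h_1\in(h_0,h_c)$. For each $h<h_1$, all voxels of $G(h_1)$ belong to one cluster of $\{X>h\}$. By nesting, this cluster contains the above union with high probability. Integrating as in (3) gives

$$\min_{v\in G(h_1)}\frac{T_v(X)}{N^E}\ge\int_{h_0}^{h_1}\big(\theta(h)+\varepsilon\delta(h)\big)^Eh^H\,dh-o_P(1). \tag{4}$$

*Step 2: choice of $h_1$.* Let $h_*=(h_0+h_c)/2$. On $[h_0,h_*]$, both $\theta$ and $\theta+\varepsilon\delta$ take values in $[\theta(h_*),1]$. The derivative of $x\mapsto x^E$ is bounded below by a positive constant on that interval. Hence there is $c_1>0$ such that, for all $\varepsilon\in(0,1)$,

$$\int_{h_0}^{h_*}\big[(\theta+\varepsilon\delta)^E-\theta^E\big]h^H\,dh\ge2c_1\varepsilon .$$

For small $\varepsilon$, continuity of $\tau(\cdot)$ provides $h_1\in(h_*,h_c)$ with $\tau-\tau(h_1)=c_1\varepsilon$. The integral in (4) is then at least $\tau+c_1\varepsilon$. By Theorem 3(a), with high probability every voxel of $G(h_1)$ is significant.

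*Step 3: counting the discoveries.* Let $\varphi$ be the standard normal density. Since $0\le h_1<h_c$, (P2) gives $\theta(h_1)\ge b\,\varphi(h_c)(h_c-h_1)$. Therefore

$$c_1\varepsilon=\int_{h_1}^{h_c}\theta(h)^Eh^H\,dh\le h_c^H\,\theta(h_1)^E(h_c-h_1)\le\frac{h_c^H}{b\,\varphi(h_c)}\,\theta(h_1)^{1+E}.$$

Thus $\theta(h_1)\ge2c\,\varepsilon^{1/(1+E)}$ for a constant $c>0$ independent of $\varepsilon$.

By nesting, $G_B(h_1)\subset G(h_1)$ with high probability, and (P3) gives $|G_B(h_1)|=\theta(h_1)|B|+o_P(N)$. This proves the first assertion.

Taking $B=\Lambda$, there are at least $(2c\,\varepsilon^{1/(1+E)}-o_P(1))N$ significant voxels. At most $(\varepsilon+o(1))N$ of them lie in $S$, which proves the second assertion. ∎
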